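\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\calA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\begin{document}

\title{On the Locality of Topological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The cobordism hypothesis \cite{BD,Lurie} classifies the topological field theories which are fully extended, but it does not tell us which theories have this property. We will show that, over a field of characteristic zero, every obstruction involves the handles of the two highest indices. For $n\geq 2$, {\em any} $(n+1)$-dimensional theory defined on the bordisms built from handles of index $\leq n-1$ can be extended down to points, and its value on a point can be taken to be an ordinary linear $n$-category (Theorem \ref{main}). The bound $n-1$ is optimal. In dimension four, it follows that a single fully extended theory distinguishes all smooth $2$-handlebodies. By contrast, a fully extended theory which is also defined on $3$-handles cannot distinguish stably diffeomorphic manifolds.

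\tableofcontents

\subsection*{Terminology}

We fix an integer $n\geq 2$ and a field $k$ of characteristic zero. We write $\Vect(k)$ for the category of all $k$-vector spaces. Manifolds are compact, oriented and piecewise linear, and connected manifolds are nonempty. Embeddings, homeomorphisms and isotopies are piecewise linear, and preserve orientations whenever this makes sense. In dimensions $\leq 4$ the smooth and piecewise linear bordism categories are equivalent. Our reference for collars, regular neighborhoods and the Alexander trick is \cite{RS}. The interior of a simplex $\rho$ is denoted by $\rho^{\circ}$.

\subsection*{Disclaimer}

We use the phrase {\it fully extended} in the sense of Walker and Morrison--Walker \cite{Walker,MW}, that is, in terms of fields and local relations. Definition \ref{local} states exactly what is meant. This formalism is expected to agree with the one based on $(\infty,n)$-categories, but we neither prove nor use such a comparison. Our main result is an existence theorem. The $n$-categories it produces have infinite presentations, and it does not offer a practical method of computation.

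\section{Field Theories and Local Relations}

In \S\ref{s11} we introduce field theories defined on bordisms of bounded index. In \S\ref{s12} we explain what it means for such a theory to be local. In \S\ref{s13} we state our main theorem, draw some consequences, and compare it with earlier work.

\subsection{Bordisms of Bounded Index}\label{s11}

\begin{definition}
Let $N$ and $N'$ be $n$-manifolds with the same boundary. A {\it bordism} $W:N\to N'$ is an $(n+1)$-manifold with an identification
$$\partial W\simeq \overline{N}\cup(\partial N\times[0,1])\cup N'.$$
We say that $W$ has {\it index $\leq m$} if it can be built from $N\times[0,1]$ by attaching handles of index $\leq m$ to the interior of the outgoing end. We let $\Cob^{\leq m}(n+1)$ denote the symmetric monoidal category of closed $n$-manifolds and bordisms of index $\leq m$, taken up to homeomorphism relative to the boundary.
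\end{definition}

This is a coarse form of the index filtration which underlies the proof of the cobordism hypothesis in \cite[\S 3.4]{Lurie}. Every field theory in the sense of Atiyah restricts to a symmetric monoidal functor $\Cob^{\leq m}(n+1)\to\Vect(k)$. There are many other such functors.

\begin{remark}\label{conn}
A bordism $W:N\to N'$ of index $\leq n-1$ is obtained from $N'\times[0,1]$ by attaching handles of index $\geq2$. Consequently, each component of $W$ contains exactly one component of $N'$.
\end{remark}

\begin{example}\label{univ}
For a closed $n$-manifold $M$, let $U(M)$ be the vector space whose basis is the set of morphisms $\emptyset\to M$ in $\Cob^{\leq n-1}(n+1)$. Bordisms act by composition. By Remark \ref{conn}, the functor $U$ is symmetric monoidal.
\end{example}

\begin{example}\label{floer}
Let $G$ be a functor to $\Vect(k)$ which is defined only on the {\em connected} objects of $\Cob^{\leq n-1}(n+1)$, as is usual in Floer theory. Put $Z(M)=U(M)\oplus G(M)$ for $M$ connected, and take tensor products over components in general. A connected bordism $W:M_1\amalg\cdots\amalg M_s\to M$ acts on the summands of $\bigotimes Z(M_i)$ as follows. On $\bigotimes U(M_i)$ it acts by $U(W)$. On a summand with exactly one factor $G(M_i)$, we use the other factors to fill in the other inputs of $W$, and then apply $G$. On the remaining summands it acts by zero. These rules respect composition, so $Z$ is a symmetric monoidal functor.
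\end{example}

\subsection{Diagrams and Skein Modules}\label{s12}

\begin{definition}
Let $L$ be a set of {\it labels}. A {\it diagram} on a manifold $N$ is a function $x:N\to L$ which is constant on the open simplices of some triangulation. It is {\it collared} if there is a collar of $\partial N$ on which it is independent of the collar coordinate.

A {\it local relation} consists of an $n$-ball $B$ and a finite linear combination $\sum a_ix_i$ of collared diagrams on $B$ having the same boundary value. An {\it instance} of it in an $n$-manifold $N$ is a combination $\sum a_id_i$ of diagrams such that, for some embedding $\psi$ of $B$ in the interior of $N$, we have $d_i\circ\psi=x_i$ and the $d_i$ agree outside $\psi(B)$.

A {\it presentation} is a set of labels together with a set of local relations. Given a presentation, an $n$-manifold $N$ and a diagram $c$ on $\partial N$, the {\it skein module} $\Sk(N;c)$ is the vector space spanned by the collared diagrams with boundary value $c$, modulo isotopy relative to $\partial N$ and modulo all instances of the relations. We omit $c$ when $N$ is closed.
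\end{definition}

Skein modules are natural with respect to homeomorphisms, and they carry disjoint unions to tensor products.

\begin{remark}\label{cats}
Collared diagrams on manifolds of dimension $\leq n$ form a system of fields, so a presentation determines invariants in every codimension \cite[\S\S 2, 6]{MW}. To a closed $(n-1)$-manifold $Y$ it assigns a linear category $\calA_Y$, whose objects are the diagrams on $Y$ and whose morphisms are given by
$$\calA_Y(a,b)=\Sk(Y\times[0,1];a,b).$$
To a point it assigns a linear $n$-category with duals (a {\it disk-like} $n$-category), whose $i$-morphisms are represented by diagrams on $i$-balls. All of the other invariants are recovered from this $n$-category by gluing.
\end{remark}

\begin{remark}\label{restrict}
Suppose that diagrams $d_i$ on an $n$-manifold agree outside a simplex $\sigma$ embedded in its interior. Choose a triangulation in which $\sigma$ is a full subcomplex and the $d_i$ are constant on open simplices. A derived neighborhood $B$ of $\sigma$ is a ball on which the $d_i$ are collared \cite[Chapter 3]{RS}. Any combination $\sum a_id_i$ therefore restricts to a local relation on $B$, and is itself an instance of that relation.
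\end{remark}

So far nothing has been assigned to $(n+1)$-manifolds. In a fully extended theory, the maps attached to bordisms must be local as well.

\begin{definition}\label{local}
A {\it local theory of index $m$} consists of a presentation, together with a linear map
$$\Sk(W):\Sk(N;c)\to\Sk(N';c)$$
for every bordism $W:N\to N'$ of index $\leq m$ and every diagram $c$ on $\partial N$. We require the following:
\begin{itemize}
\item[$(a)$] These maps are natural for homeomorphisms of bordisms which are products along $\partial N\times[0,1]$.
\item[$(b)$] They respect composition, and $\Sk(N\times[0,1])$ is the identity.
\item[$(c)$] They respect gluing along arbitrary parts of the boundary. More precisely, let $Q$ be an $n$-manifold glued to $N$ along an $(n-1)$-manifold $Y\subseteq\partial N$, which may be empty or have boundary. Let $u$ be a collared diagram on $Q$ which agrees with $c$ on $Y$. Assume that $c$ and $u|\partial Q$ are products on bicollars of $\partial Y$ which coincide inside $Y$. Then
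$$\Sk\bigl(W\cup(Q\times[0,1])\bigr)(x\cup u)=\Sk(W)(x)\cup u .$$
\end{itemize}
Restricting to closed $n$-manifolds, we obtain a symmetric monoidal functor $\Cob^{\leq m}(n+1)\to\Vect(k)$, which we call the {\it underlying functor}. For $W:\emptyset\to M$ we write $[W]$ for the vector $\Sk(W)(1)\in\Sk(M)$.
\end{definition}

In particular, a local theory supplies a map for each standard handle of index $\leq m$, and these maps satisfy the cancellation rules. These are the generators and relations for the index filtration which appear in \cite[\S 3.4]{Lurie}.

\subsection{The Locality Theorem}\label{s13}

\begin{theorem}[Locality Theorem]\label{main}
Let $0\leq m\leq n-1$. Every symmetric monoidal functor
$$Z:\Cob^{\leq m}(n+1)\to\Vect(k)$$
is isomorphic to the underlying functor of a local theory of index $m$. The corresponding statement for $m=n$ is false.
\end{theorem}

No hypothesis of finiteness, semisimplicity or unitarity is imposed on $Z$. We prove the first assertion in \S\ref{s2} and the second in \S\ref{s31}. Applying the theorem to Example \ref{univ}, we obtain the following:

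\begin{corollary}\label{complete}
There is a local theory of index $n-1$ with the following property: for every closed $n$-manifold $M$, the vectors $[W]$ form a basis of $\Sk(M)$, where $W$ ranges over the handlebodies of index $\leq n-1$ with boundary $M$, up to homeomorphism relative to $M$. In particular, there is a linear $3$-category with duals whose four-dimensional field theory distinguishes all smooth $2$-handlebodies.
\end{corollary}

\begin{example}
A closed connected smooth $4$-manifold $X$ is the union of a $2$-handlebody $X_2$ and a $1$-handlebody, which meet along $\#^g(S^1\times S^2)$. By \cite{LP}, $X_2$ determines $X$. In the theory of Corollary \ref{complete}, the vector $[X_2]$ therefore determines $X$ up to diffeomorphism. Every $k$-valued invariant of such manifolds has the form $X\mapsto\tau_g([X_2])$, for suitable linear functionals $\tau_g$.
\end{example}

\begin{example}
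By Example \ref{floer}, every functor on connected $3$-manifolds and connected bordisms is a direct summand of a local theory, compatibly with the maps for $1$-handles and $2$-handles. For instance, this applies to the tensor square of rational monopole Floer homology \cite{KM}. (Taking the square removes the signs coming from homology orientations.)
\end{example}

\begin{remark}
When handles of all indices are allowed, locality over a field is very restrictive. It forces semisimplicity \cite{Tillmann,BDSV}. In dimension three, the theories obtained from fusion categories are characterized by the existence of a boundary theory \cite{FT}, and other Chern--Simons theories call for a larger target \cite{Henriques}. In dimension four, Reutter \cite{Reutter} proved that a theory which assigns linear categories to surfaces sees only the stable diffeomorphism type. Theorem \ref{main} keeps the usual linear target, and shows that locality imposes no restriction once the top two indices are omitted.

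Invariants of four-dimensional $2$-handlebodies have been constructed from nonsemisimple Hopf algebras and ribbon categories \cite{BM,BDR,CGHP}, partly in the hope of detecting exotic smooth structures. We are not aware of any earlier local theory of index $2$ which has been shown to do so. The skein lasagna modules of \cite{MWW} do detect exotic $2$-handlebodies \cite{RW}. They lie one categorical level higher, since they assign vector spaces rather than linear maps to $4$-manifolds.
\end{remark}

\section{Proof of the Locality Theorem}\label{s2}

Throughout this section we fix $m\leq n-1$ and a functor $Z$ as in Theorem \ref{main}. Our plan is as follows:
\begin{itemize}
\item[$(1)$] In \S\ref{s21} we consider presentations in which diagrams on closed manifolds can be evaluated in $Z$. We aim to enlarge such a presentation until every skein is determined by its evaluations.
\item[$(2)$] In \S\ref{s22} we show that the effect of a bordism on a given diagram can be represented by a new diagram. This requires the outgoing end to be connected, and is the reason for the hypothesis $m\leq n-1$.
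\item[$(3)$] In \S\ref{s23} we carry out the main step. A linear relation on an {\em arbitrary} connected manifold, provided that it is consistent with the evaluation, can be made a consequence of relations in balls.
\item[$(4)$] Each of these constructions creates new diagrams, which must be dealt with in their turn. In \S\ref{s24} we iterate and pass to the limit.
\end{itemize}

\subsection{Models}\label{s21}

\begin{definition}
An {\it evaluation} of a presentation is a family of linear maps $e:\Sk(M)\to Z(M)$, one for each closed $n$-manifold $M$, which is natural for homeomorphisms, multiplicative for disjoint unions, and the identity for $M=\emptyset$.

A {\it context} for $(N;c)$ is an $n$-manifold $Q$ with $\partial Q=\overline{\partial N}$, together with a diagram $z$ on $Q$ (not necessarily collared) with boundary value $c$. It determines a linear map $\Sk(N;c)\to\Sk(N\cup Q)$, which we write as $x\mapsto x\cup z$. We say that $r\in\Sk(N;c)$ is {\it negligible} if $e(r\cup z)=0$ for every context.

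Let $W:N\to N'$ be a bordism of index $\leq m$. We say that $y\in\Sk(N';c)$ {\it represents the effect of $W$ on} $x\in\Sk(N;c)$ if, for every context,
\begin{equation}\label{rep}
e(y\cup z)=Z\bigl(W\cup(Q\times[0,1])\bigr)\,e(x\cup z).
\end{equation}
\end{definition}

\begin{warning}
One could simply divide each $\Sk(N;c)$ by its negligible elements, as in the universal construction of \cite{BHMV}. In general the quotients are not skein modules, because a negligible element need not be a consequence of negligible elements supported in balls.
\end{warning}

New labels create new contexts, in which (\ref{rep}) might fail. We must therefore keep track of the identities which we intend to preserve.

\begin{definition}
A {\it model} consists of a presentation, an evaluation, and a set of {\it promises}. A promise is a triple $(W,x,y)$, where $x$ and $y$ are collared diagrams and $y$ represents the effect of $W$ on $x$. An {\it extension} of a model is a model with more labels, relations and promises, whose evaluation agrees with the given one on the old diagrams.
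\end{definition}

A diagram uses only finitely many labels. Hence the union of a chain of extensions is again a model.

\subsection{Adjoining Generators}\label{s22}

\begin{proposition}\label{gens}
Suppose we are given a model.
\begin{itemize}
\item[$(1)$] Let $W:N\to N'$ be a bordism of index $\leq m$ with $N'$ connected, and let $x$ be a collared diagram on $N$. Then some extension contains a promise $(W,x,y)$.
\item[$(2)$] Let $N'$ be closed and connected, and let $v\in Z(N')$. Then in some extension $v$ is the evaluation of a diagram.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with $(1)$. Let $c$ be the boundary value of $x$. Choose a triangulation $T$ of $N'$ such that $c$ is constant on the open simplices of the boundary. We adjoin the simplices of $T$ as new labels, and we adjoin no relations. Let $\tau$ be the diagram on $N'$ which takes the value $\rho$ on $\rho^\circ$.

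Let $d$ be a diagram on a closed manifold $M$. A {\it patch} in $d$ is an embedding $\phi:N'\to M$ with $d\circ\phi=\tau$. Call $d$ {\it admissible} if the set of points with new labels is a finite disjoint union of images of patches. Since $N'$ is connected, these images are the components of that set, so they are determined by $d$. Replace each of them by a copy of $N$ carrying the diagram $x$. We obtain a closed manifold $M^\flat$, a diagram $d^\flat$ on it with old labels, and a bordism $W_d:M^\flat\to M$ containing one copy of $W$ for each patch. Define
$$e'(d)=\begin{cases}Z(W_d)\,e(d^\flat)&\text{if $d$ is admissible}\\0&\text{otherwise.}\end{cases}$$

We must check that this does not depend on the parametrizations of the patches. Two patches with the same image differ by a homeomorphism $\theta$ of $N'$ which preserves every simplex. By the Alexander trick, applied skeleton by skeleton, there is an isotopy $\theta_s$ from the identity to $\theta$ through such homeomorphisms. Its restriction to the boundary preserves $c$. Using a collar on which $x$ is a product, we can extend this restriction to an isotopy of $N$ which preserves $x$. Together with the product isotopy of $\partial N\times[0,1]$, these define an isotopy of $\partial W$, which extends over $W$. Its final stage identifies the two versions of $(W_d,d^\flat)$ relative to $M$. Thus $e'$ is well defined.

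By construction, $e'$ is natural and multiplicative, and it extends $e$. It is isotopy invariant because it is natural. An instance of an old relation, or an old promise, compares diagrams which have only old labels on the region where they differ, and which are completed by a common context $z$. Whether these diagrams are admissible depends only on $z$. If they are not, all terms vanish. If they are, all patches lie in the interior of the context, and replacing them gives a context $z^\flat$ with old labels. Bordisms supported in disjoint regions commute. The required identity for $e'$ and $z$ therefore follows from the identity for $e$ and $z^\flat$, by applying $Z$ to the copies of $W$.

Now identify $N'$ with $N'\cup(\partial N'\times[0,1])$. Let $y$ be the diagram given by $\tau$ on the inner copy of $N'$, and by $c$ on $\partial N'\times(0,1]$. For any context $z$, the diagram $y\cup z$ is admissible if and only if $x\cup z$ is, and in that case it has exactly one more patch. Replacing this patch produces $x$ with a product collar attached, which we can absorb. This proves (\ref{rep}), so we may adjoin the promise $(W,x,y)$.

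For $(2)$ we use the same labels, and the same notion of admissibility. The image of a patch $\phi$ is now a component of $M$. We evaluate such a component as $Z(\phi)v$, and the other components by $e$. The verifications are as before, and $e'(\tau)=v$.
\end{proof}

\subsection{Adjoining Relations}\label{s23}

This section is devoted to the following result.

\begin{proposition}\label{rels}
Suppose we are given a model, a connected $n$-manifold $N$, and a negligible element $r\in\Sk(N;c)$. Then there is an extension in which $r=0$.
\end{proposition}

The idea is to let a labelled copy of a triangulation of $N$ grow from a single point, one simplex at a time. Each step takes place in a ball. When the copy is complete, a label at one vertex certifies that a neighborhood of that vertex extends to a copy of $N$, and we can impose the relation $r=0$ at that vertex.

The difficulty is that several copies may be growing at once. When we add an edge which ought to close a loop, we cannot tell inside a ball whether its two ends lie on the same copy. We will attach a variable $\xi$ to each copy, and correct the offending relation by a multiple of the difference of the variables at the two ends. This correction vanishes when the ends lie on the same copy. When they do not, we are free to divide by the difference.

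\begin{remark}
A similar difficulty arises when identical processors in a network try to elect a leader \cite{Angluin}, where it can be met by using random identifiers \cite{IR}. We need an exact version of that device. For this we borrow the following functional from Speer's work on renormalization \cite{Speer}. It is the only place in the proof where we use the characteristic of $k$.
\end{remark}

\begin{lemma}\label{mu}
There are linear functionals $\mu:k(\xi_1,\ldots,\xi_s)\to k$, for $s\geq0$, which are invariant under permutations of the variables, satisfy $\mu(1)=1$, and satisfy $\mu(fg)=\mu(f)\mu(g)$ whenever $f$ and $g$ involve disjoint sets of variables.
\end{lemma}

\begin{proof}
An ordering $\pi$ of the variables determines an expansion of every rational function as an iterated Laurent series. Let $\CT_\pi$ denote the constant term of this expansion, and put $\mu=\frac1{s!}\sum_\pi\CT_\pi$. If $f$ and $g$ involve disjoint sets of variables, then $\CT_\pi(fg)$ is the product of the constant terms of $f$ and $g$ for the two induced orderings. Every pair of orderings is induced equally often.
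\end{proof}

Taking $g=1$, we see that $\mu(f)$ is unaffected by variables which do not occur in $f$.

\begin{construction}
Write $r=\sum_j a_jc_j$, where the $c_j$ are collared diagrams. Choose a triangulation $T$ of $N$ such that every $c_j$ is constant on open simplices. Choose connected subcomplexes
$$\{h_0\}=K_0\subseteq K_1\subseteq\cdots\subseteq K_\ell=T,$$
vertices $h_t\in K_t$, and simplices $\sigma_t$ with $K_t=K_{t-1}\cup\sigma_t$. Writing $A_t=\sigma_t\cap K_{t-1}$, we require each step $t\geq1$ to be of one of the following types:
\begin{itemize}
\item[$(i)$] The simplex $\sigma_t$ is an edge from $h_{t-1}$ to $h_t$, and $A_t=\sigma_t$.
\item[$(ii)$] The simplex $\sigma_t$ is an edge, $h_t=h_{t-1}$, and $A_t=\{h_t\}$.
\item[$(iii)$] We have $h_t=h_{t-1}\in\sigma_t$ and $A_t=\partial\sigma_t$.
\end{itemize}
To find such a sequence, first add a spanning tree and then the other simplices in order of dimension, using steps of type $(i)$ to move $h_t$ into position. We set $\sigma_0=\{h_0\}$ and $A_0=K_{-1}=\emptyset$. A step is {\it closing} if it has type $(iii)$ and $\sigma_t$ is an edge. For every other step, $A_t$ is connected or empty.

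We adjoin the following labels:
\begin{itemize}
\item The simplices of $T$ and the pairs $(j,t)$. We call these {\it probe labels}, and we call $(j,t)$ a {\it head}.
\item A {\it dotted} copy of each vertex of $T$ and of each head. These also count as probe labels.
\item Two {\it bridge labels} $(l,+)$ and $(l,-)$ for each old label $l$.
\end{itemize}
Let $N^+$ be obtained from $N$ by attaching an external collar, over which we extend each $c_j$ as a product. Let $D^j_t$ be the diagram on $N^+$ which equals $(j,t)$ at $h_t$, equals $\rho$ on every other open simplex $\rho^\circ$ of $K_t$, and equals $c_j$ elsewhere. We put $D^j_{-1}=c_j$.
\end{construction}

We next extend the evaluation to diagrams with the new labels.

\begin{definition}\label{ev}
Let $d$ be a diagram on a closed $n$-manifold $M$.
\begin{itemize}
\item A {\it probe of type $(j,t)$} in $d$ is an embedding $\phi:K_t\to M$, orientation preserving on $n$-simplices, such that $d\circ\phi=D^j_t|K_t$ once dots are ignored.
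\item A {\it bridge} in $d$ is an embedding $\beta:[0,1]\to M$ such that, for some $l$, the function $d\circ\beta$ equals $(l,+)$ on $(0,\frac12]$ and $(l,-)$ on $(\frac12,1)$.
\end{itemize}
We say that $d$ is {\it admissible} if the set of points with new labels is a finite disjoint union of images of probes and interiors of bridges, and the ends of these bridges are vertices of these probes.

Suppose that $d$ is admissible. The images of its probes are the components of the set of points with probe labels, and we will not distinguish a probe from its image. Each probe contains exactly one head, which records its type. Likewise, the interiors of the bridges are the components of the set of points with bridge labels, and their directions are recorded by the signs.

Let $d^\flat$ be obtained from $d$ by putting the label $c_j(\rho^\circ)$ on $\phi(\rho^\circ)$, for each probe $\phi$ of type $(j,t)$ and each simplex $\rho$ of $K_t$, and by replacing each label $(l,\pm)$ by $l$. Introduce a variable $\xi_C$ for each probe $C$. The {\it weight} $w(d)$ is the product of the following factors:
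\begin{itemize}
\item A factor $\xi_C$ for each dot on the probe $C$.
\item For each bridge from a probe $C$ to a probe $C'$, the factor $(\xi_C-\xi_{C'})^{-1}$ if $C\neq C'$, and the factor $0$ if $C=C'$.
\end{itemize}
Finally, we define
$$e'(d)=\begin{cases}\mu(w(d))\,e(d^\flat)&\text{if $d$ is admissible}\\0&\text{otherwise.}\end{cases}$$
\end{definition}

By Lemma \ref{mu}, $e'$ is well defined, natural and multiplicative, and it extends $e$. It also respects the old relations and promises. Indeed, the diagrams compared by one of these have all of their new labels in the interior of a common context $z$. They are therefore simultaneously admissible and have the same weight, so the required identity is a scalar multiple of the identity for $e$ in the context $z^\flat$.

\begin{construction}\label{newrels}
For each closing step $t$, choose an ordering $u,v$ of the ends of $\sigma_t$. For a vertex $p$ of $K_{t-1}$, let $E^j_{t,p}$ be obtained from $D^j_{t-1}$ by placing a dot at $p$ and by turning $\sigma_t$ into a bridge from $u$ to $v$, with $l=c_j(\sigma_t^\circ)$. Consider the following combinations of diagrams on $N^+$:
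\begin{itemize}
\item[$(R1)$] $D^j_{t-1}-D^j_t$, for each step $t\geq0$ which is not closing.
\item[$(R2)$] $D^j_{t-1}-D^j_t-E^j_{t,u}+E^j_{t,v}$, for each closing step $t$.
\item[$(R3)$] $E^j_{t,p}-E^j_{t,q}$, for each closing step $t$ and each edge $pq$ of $K_{t-1}$.
\item[$(R4)$] $\sum_j a_jD^j_\ell$.
\end{itemize}
In each case the terms agree outside a single simplex: $\sigma_t$ in the first two cases, $pq$ in the third, and $h_\ell$ in the last. We adjoin the local relations provided by Remark \ref{restrict}.
\end{construction}

These relations imply that $r=0$. Since $K_{t-1}$ is connected, $(R3)$ gives $E^j_{t,u}=E^j_{t,v}$ in $\Sk(N^+;c)$. Then $(R1)$ and $(R2)$ give
$$c_j=D^j_{-1}=D^j_0=\cdots=D^j_\ell,$$
and $(R4)$ gives $\sum a_jc_j=0$. A homeomorphism $N^+\to N$ which absorbs the collar carries each $c_j$ to a diagram isotopic to $c_j$, by the uniqueness of collars. Hence $r=0$ in $\Sk(N;c)$.

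It remains to prove that $e'$ vanishes on every instance of the new relations.

\begin{lemma}\label{grow}
Let $B$ be the chosen ball around $\sigma_t$, and let $\psi:B\to M$ be an embedding in a closed $n$-manifold. Let $d$ and $d'$ be diagrams which agree outside $\psi(B)$ and pull back to $D^j_{t-1}$ and $D^j_t$, respectively. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] The diagram $d$ is admissible, and $\psi(A_t)$ is empty or lies in a single probe of $d$.
\item[$(2)$] The diagram $d'$ is admissible.
\end{itemize}
If they hold, then $e'(d)=e'(d')$.
\end{lemma}

\begin{proof}
If $t=0$, then $d'$ is obtained from $d$ by adding a probe which consists of one point, in a region having only old labels. In this case the assertions are clear. Assume that $t>0$.

Suppose that $(1)$ holds, and let $\phi$ be the probe containing $\psi(A_t)$. Since $h_{t-1}\in A_t$, this probe has type $(j,t-1)$. Distinct simplices of a probe have distinct labels, so $\psi(\rho^\circ)\subseteq\phi(\rho^\circ)$ for every simplex $\rho$ of $A_t$. This subset is open, by invariance of domain. It is also closed, because it is the intersection of $\phi(\rho^\circ)$ with the compact set $\psi(\rho)$. Therefore
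\begin{equation}\label{match}
\psi(\rho^\circ)=\phi(\rho^\circ).
\end{equation}
Thus $\psi^{-1}\phi$ is a homeomorphism of $A_t$ which preserves each simplex. Extend it, by coning if necessary, to a homeomorphism $\theta$ of $\sigma_t$ which preserves each face, and hence the orientation. Define $\phi':K_t\to M$ to be $\phi$ on $K_{t-1}$ and $\psi\theta$ on $\sigma_t$. The set $\psi(\sigma_t-A_t)$ has old labels in $d$. Hence $\phi'$ is injective, and its image misses the other probes and the interiors of the bridges. It is a probe of type $(j,t)$ in $d'$, which proves $(2)$.

Conversely, suppose that $(2)$ holds. The connected set $\psi(\sigma_t)$ lies in one probe $\phi$ of $d'$. This probe has type $(j,t)$, because $h_t\in\sigma_t$. The argument above gives (\ref{match}) for every face $\rho$ of $\sigma_t$. It follows that $\phi|K_{t-1}$ is a probe in $d$ which contains $\psi(A_t)$, and that the rest of $\phi(K_t)$ has old labels in $d$. No bridge ends on $\psi(\sigma_t)$, since $\psi(B)$ contains no bridge labels. This proves $(1)$.

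In this situation the probes, dots and bridges of $d$ correspond to those of $d'$, so the weights agree. Moreover, $d^\flat=d'^\flat$, since for each face $\rho$ of $\sigma_t$ both take the value $c_j(\rho^\circ)$ on $\psi(\rho^\circ)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rels}]
Consider an instance of one of the new relations in a closed manifold $M$, given by an embedding $\psi$.

\smallskip
$(R1)$ Here $A_t$ is connected or empty. By Lemma \ref{grow}, the two terms are either both inadmissible or both admissible with the same evaluation.

\smallskip
$(R2)$ Write the instance as $d-d'-d_u+d_v$. The diagrams $d_u$ and $d_v$ differ from $d$ by a dot and by a bridge whose ends have vertex labels. The interior of this bridge is a whole component of the set of points with bridge labels. Hence $d$, $d_u$ and $d_v$ are simultaneously admissible. If they are not admissible, then neither is $d'$, by Lemma \ref{grow}.

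Otherwise $d^\flat=d_u^\flat=d_v^\flat$. Let $C$ and $C'$ be the probes of $d$ which contain $\psi(u)$ and $\psi(v)$. If $C=C'$, then $e'(d)=e'(d')$ by Lemma \ref{grow}, while $w(d_u)=w(d_v)=0$. If $C\neq C'$, then $d'$ is not admissible by Lemma \ref{grow}, while
$$w(d_u)-w(d_v)=w(d)\,\frac{\xi_C}{\xi_C-\xi_{C'}}-w(d)\,\frac{\xi_{C'}}{\xi_C-\xi_{C'}}=w(d).$$
In both cases the instance evaluates to zero.

\smallskip
$(R3)$ The two terms differ by moving a dot along an arc with probe labels. They are simultaneously admissible. If they are admissible, the arc lies in a single probe, so they have the same weight and the same evaluation.

\smallskip
$(R4)$ The terms $d_j$ differ only at the point $\psi(h_\ell)$, where they take the values $(j,\ell)$. Suppose that one of them is admissible. Its probe through this point is an embedding $\phi:N\to M$, and the same embedding is a probe of type $(j,\ell)$ in $d_j$ for every $j$. So all of the $d_j$ are admissible, with a common weight $w$. The diagrams $d_j^\flat$ pull back under $\phi$ to the $c_j$, and they agree on the closure of $M-\phi(N)$. They therefore have the form $c_j\cup z$ for a single context $z$ with old labels. Since $r$ is negligible,
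$$\sum_ja_j\,e'(d_j)=\mu(w)\,e(r\cup z)=0.$$

Thus $e'$ is an evaluation of the enlarged presentation. We have already seen that it keeps the old promises, and that $r=0$ in the resulting extension.
\end{proof}

\subsection{Passage to the Limit}\label{s24}

We now apply a form of the small object argument. To avoid set-theoretic difficulties, we may take all manifolds to be polyhedra in $\mathbf{R}^\infty$.

Begin with the model which has no labels, relations or promises. Given any model, well-order the following set of tasks:
\begin{itemize}
\item The pairs $(W,x)$ as in part $(1)$ of Proposition \ref{gens}.
\item The pairs $(N',v)$ as in part $(2)$ of Proposition \ref{gens}.
\item The elements $r\in\Sk(N;c)$, for all connected $N$ and all $c$.
\end{itemize}
Treat the tasks in order, taking unions at limit ordinals. For a task of the first two kinds, apply Proposition \ref{gens}. For a task of the third kind, apply Proposition \ref{rels} if $r$ is negligible in the current model, and otherwise do nothing. Repeat this whole procedure countably many times, and take the union. We call the result the {\it limit model}.

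\begin{lemma}\label{limit}
The limit model has the following properties:
\begin{itemize}
\item[$(1)$] For every $(N;c)$, the only negligible element of $\Sk(N;c)$ is zero.
\item[$(2)$] For every closed $M$, the map $e:\Sk(M)\to Z(M)$ is an isomorphism.
\item[$(3)$] For every bordism $W:N\to N'$ of index $\leq m$ and every $x\in\Sk(N;c)$, there is a unique $y\in\Sk(N';c)$ which represents the effect of $W$ on $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Every task for the limit model involves finitely many labels, so it was treated at some stage.

Suppose that $N$ is connected and that $r$ is negligible in the limit model. It was then negligible at the stage when it was treated, since there were fewer contexts. Hence $r=0$. In other words, the functionals $x\mapsto\lambda(e(x\cup z))$ separate the elements of $\Sk(N;c)$, where $z$ ranges over contexts and $\lambda$ over linear functionals. For general $N$, the skein module is the tensor product of the skein modules of the components. Tensor products of these functionals separate its elements. Since $e$ is multiplicative, they arise from disjoint unions of contexts. This proves $(1)$.

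If $M$ is closed and $e(r)=0$, then $r$ is negligible by multiplicativity. So $e$ is injective. It is surjective for connected $M$ by construction, and therefore for all $M$. This proves $(2)$.

The uniqueness in $(3)$ follows from $(1)$. For existence, we may assume that $x$ is a diagram. Since $m\leq n-1$, Remark \ref{conn} shows that $W$ is a disjoint union of bordisms $W_i:N_i\to N_i'$ with each $N_i'$ connected. The limit model contains promises $(W_i,x|N_i,y_i)$. Apply these one at a time, in each case regarding the other components as part of the context. We conclude that $y=\coprod y_i$ satisfies (\ref{rep}).
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
Define $\Sk(W)(x)$ to be the element $y$ supplied by Lemma \ref{limit}. By uniqueness, $\Sk(W)$ is linear. Conditions $(a)$ and $(b)$ of Definition \ref{local} also follow from uniqueness, because $e$ is natural and $Z$ is a functor.

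In the situation of $(c)$, let $z$ be a context for $N\cup Q$. Then $u\cup z$ is a context for $N$. Applying (\ref{rep}) to this context, we see that $\Sk(W)(x)\cup u$ represents the effect of $W\cup(Q\times[0,1])$ on $x\cup u$. This proves $(c)$, so we have a local theory of index $m$.

Finally, if $N$ is closed, then (\ref{rep}) for the empty context reads $e\circ\Sk(W)=Z(W)\circ e$. Hence $e$ is an isomorphism of symmetric monoidal functors.
\end{proof}

\section{Beyond the Locality Theorem}

A handle of index $n$ has the disconnected outgoing end $D^n\amalg D^n$, so Proposition \ref{gens} does not apply to it. In \S\ref{s31} we show that the theorem itself fails at this index. In \S\ref{s32} we show that, in dimension four, the sensitivity to smooth structures described in Corollary \ref{complete} is lost at the same point. The arguments adapt those of Tillmann \cite{Tillmann} and Reutter \cite{Reutter}. Our observation is that they do not need handles of top index.

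\subsection{Handles of Index $n$}\label{s31}

\begin{proposition}\label{finite}
Suppose we are given a local theory of index $n$ and a closed $(n-1)$-manifold $Y$. Then the category $\calA_Y$ has no nonzero ideal of square zero, and $\Sk(Y\times S^1)$ is finite dimensional.
\end{proposition}

\begin{proof}
Write $\calA=\calA_Y$, and compose morphisms from left to right. Gluing the two ends of $Y\times[0,1]$ gives maps $\cl:\calA(a,a)\to\Sk(Y\times S^1)$ which satisfy $\cl(fg)=\cl(gf)$. Their images span, because any diagram can be cut along a generic slice. In particular, we can write
$$[Y\times D^2]=\sum_i\cl(u_i)$$
for finitely many $u_i\in\calA(b_i,b_i)$.

The product of $Y$ with a two-dimensional $1$-handle is a bordism of index $\leq n$. It gives maps
$$s:\calA(a,a')\otimes\calA(b,b')\to\calA(a,b')\otimes\calA(b,a'),$$
which commute with composition at each of the four ends, by condition $(c)$. Put
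$$p_a=\sum_is(1_a\otimes u_i)\in\bigoplus_i\calA(a,b_i)\otimes\calA(b_i,a).$$
For $x\in\calA(a,a')$ we have $xp_{a'}=\sum_i s(x\otimes u_i)=p_ax$. If we write $p_a=\sum f\otimes g$, then $\sum fg$ is the result of applying to $1_a$ the product of $Y$ with a $0$-handle and a cancelling $1$-handle. Hence $\sum fg=1_a$.

Let $S$ be a finite set of objects containing the $b_i$. We have shown that $\sum_{a\in S}p_a$ is a separability idempotent for the algebra $\bigoplus_{a,a'\in S}\calA(a,a')$. A separable algebra over a field is finite dimensional and semisimple. This proves the first assertion. For the second, note that for $x\in\calA(a,a)$ we have
$$\cl(x)=\sum\cl(xfg)=\sum\cl(gxf).$$
So $\Sk(Y\times S^1)$ is spanned by the images of the finitely many finite dimensional spaces $\calA(b_i,b_i)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Let $Z(M)$ be the vector space spanned by the morphisms $W:\emptyset\to M$ of $\Cob^{\leq n}(n+1)$, modulo those for which $H_n(W;\mathbf{Q})\neq0$. Attaching handles of index $\leq n$ is injective on $H_n$, so composition makes $Z$ into a functor. Each component of such a $W$ has nonempty boundary, and if $H_n(W;\mathbf{Q})=0$ then that boundary is connected. It follows that $Z$ is symmetric monoidal.

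For each $q\geq1$, choose a closed connected $(n+1)$-manifold $X_q$ with $H_1(X_q;\mathbf{Z})\simeq\mathbf{Z}/q$. The manifolds $(D^n\times S^1)\#X_q$ give linearly independent elements of $Z(S^{n-1}\times S^1)$. By Proposition \ref{finite}, $Z$ is not the underlying functor of a local theory of index $n$.
\end{proof}

\subsection{Dimension Four}\label{s32}

\begin{theorem}\label{blind}
Let $n=3$, and suppose we are given a local theory of index $3$. Let $W,W':M\to M'$ be connected bordisms between closed $3$-manifolds, with $M'$ nonempty. If $W$ and $W'$ become diffeomorphic relative to the boundary after connected sum with the same number of copies of $S^2\times S^2$, then $\Sk(W)=\Sk(W')$.
\end{theorem}

\begin{proof}
Attaching $1$-handles makes $R=\Sk(S^3)$ into a commutative algebra with unit $[D^4]$, which acts on the skein module of every closed connected $3$-manifold. Let $h\in R$ be the vector of the complement of a ball in $S^2\times S^2$. Then
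$$\Sk(W\#(S^2\times S^2))=h\cdot\Sk(W),$$
where $h$ acts through any component of $M'$. It will suffice to show that $h$ is invertible.

The product of $S^1$ with a three-dimensional $1$-handle makes $F=\Sk(S^1\times S^2)$ into a commutative $R$-algebra with unit $[S^1\times D^3]$. The same operation gives an action of $F$ on the morphism spaces of $\calA_{S^1\times S^1}$. By conditions $(a)$ and $(c)$, composition is $F$-bilinear. Suppose that $x\in F$ satisfies $x^2=0$. Then $x\cdot\calA_{S^1\times S^1}$ is an ideal of square zero, so it vanishes by Proposition \ref{finite}. Every diagram on $S^1\times S^2$ is obtained by gluing two solid tori to the ends of a morphism of $\calA_{S^1\times S^1}$. Condition $(c)$ now gives $xF=0$, so that $x=0$.

Let $\omega=[D^2\times S^2]\in F$. A $3$-handle turns $D^2\times S^2$ into $D^4$, so the map $R\to F$ given by $a\mapsto a\omega$ has a left inverse. In particular, $R$ is finite dimensional, by Proposition \ref{finite}.

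The element $\omega^2$ is the vector of the manifold obtained from $S^1\times D^3$ by surgery on two parallel core circles, with their product framings. The first surgery produces $D^2\times S^2$. The second circle is then nullhomotopic and the result of the surgery is spin, so the second surgery is a connected sum with $S^2\times S^2$. Thus $\omega^2=h\omega$.

If $a\in R$ satisfies $ah=0$, then $(a\omega)^2=0$. Hence $a\omega=0$, and so $a=0$. Therefore $h$ is not a zero divisor in the finite dimensional algebra $R$, and it is invertible.
\end{proof}

\begin{example}
The manifolds $K3\#\overline{\mathbf{CP}}{}^2$ and $3\,\mathbf{CP}^2\#20\,\overline{\mathbf{CP}}{}^2$ are homeomorphic and stably diffeomorphic, but not diffeomorphic. Each becomes a $2$-handlebody when a ball is removed (see \cite{GS}). The local theory of index $2$ in Corollary \ref{complete} assigns linearly independent vectors in $\Sk(S^3)$ to these two handlebodies. By Theorem \ref{blind}, every local theory of index $3$ assigns them the same vector.
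\end{example}

\end{document}
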